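# A short proof of the Iksanov–Mallein theorem on late levels of nested occupancy schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iksanov and Mallein determined the almost sure asymptotics of the number of occupied boxes at levels of order $\log n$ in a nested occupancy scheme with $n$ balls in a random environment. Their proof rests on Biggins' almost sure local limit theorem for branching random walks. We prove the full theorem without citing any result on branching processes. One elementary $L^1$ inequality reduces all five nontrivial regimes to classical limit theorems for sums of i.i.d. variables.

## 1. Introduction

### The model

Let $(P_\ell)_{\ell\ge1}$ be nonnegative random variables with $\sum_\ell P_\ell=1$ a.s. Assume that, with positive probability, at least two of them are nonzero. Attach an independent copy $(P_\ell(u))_\ell$ to each finite word $u$ over $\mathbb N$, and set
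$$P(\varnothing)=1,\qquad P(u\ell)=P(u)P_\ell(u),\qquad V(u)=-\log P(u).$$
The *boxes* of level $j$ are the words with $|u|=j$ and $P(u)>0$. Words of weight zero are ignored throughout.

Given this environment, balls descend independently from the root, moving from $u$ to $u\ell$ with probability $P_\ell(u)$. Let $B_n(u)$ count those of the first $n$ balls that visit $u$. The number of occupied boxes is
$$K_n^{(j)}=\#\{u:\ |u|=j,\ B_n(u)\ge1\}.$$

Put
$$\lambda(s)=\log\mathbf E\sum_{|u|=1}P(u)^s,\qquad \underline\theta=\inf\{s:\lambda(s)<\infty\}\le1 .$$
We make the two standing assumptions of Iksanov and Mallein [6].

- No lattice $d\mathbb Z+d'$ almost surely contains all the $V(u)$ with $|u|=1$.
- There is $\theta^*>1$ with $\theta^*\lambda'(\theta^*)=\lambda(\theta^*)$.

On its domain, $\lambda$ is decreasing and strictly convex, and $\lambda(1)=0$. Define
$$s_\star=\min(2,\theta^*),\qquad a_\star=-\frac{\lambda(s_\star)}{s_\star},\qquad a_c=-\lambda'(1),\qquad \bar a=\lim_{s\downarrow\max(\underline\theta,0)}(-\lambda'(s)).$$
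Let $W(s)$ be the limit of the nonnegative martingale $W_j(s)=e^{-\lambda(s)j}\sum_{|u|=j}P(u)^s$. In particular, $W(1)=1$. Write $\Phi$ and $\varphi$ for the standard normal distribution function and density.

### The theorem

**Theorem 1** ([6, Theorem 2.1]). *Let $a>0$, and let $(j_n)$ be positive integers with $\log n\sim aj_n$. In cases (IIB)–(IV), assume also that*
$$\frac{\log n-aj_n}{\sqrt{\log n}}\to b\in\mathbb R, \tag{1}$$
*let $\theta>0$ solve $a=-\lambda'(\theta)$, and put $z=b\sqrt{a/\lambda''(\theta)}$. Then the following hold almost surely as $n\to\infty$.*

**(I)** *If $a<a_\star$, then $K_n^{(j_n)}=n$ for all large $n$.*

**(IIA)** *If $a_\star<a<-\lambda'(2)$, then $n-K_n^{(j_n)}\sim\frac12W(2)\,n^2e^{\lambda(2)j_n}$.*

**(IIB)** *If $a_\star<a=-\lambda'(2)$, then $n-K_n^{(j_n)}\sim\frac12\Phi(-z)\,W(2)\,n^2e^{\lambda(2)j_n}$.*

**(IIC)** *If $\max(a_\star,-\lambda'(2))<a<a_c$, then*
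$$n-K_n^{(j_n)}\sim\frac{\Gamma(2-\theta)}{\theta(\theta-1)}\,\frac{e^{-z^2/2}}{\sqrt{2\pi\lambda''(\theta)}}\,W(\theta)\,\frac{n^\theta e^{\lambda(\theta)j_n}}{\sqrt{j_n}}.$$

**(III)** *If $a=a_c$, then $K_n^{(j_n)}\sim\Phi(-z)\,n$.*

**(IV)** *If $a_c<a<\bar a$, then*
$$K_n^{(j_n)}\sim\frac{\Gamma(1-\theta)}{\theta}\,\frac{e^{-z^2/2}}{\sqrt{2\pi\lambda''(\theta)}}\,W(\theta)\,\frac{n^\theta e^{\lambda(\theta)j_n}}{\sqrt{j_n}}.$$

The formula in (III) presupposes that $\lambda''(1)$ is finite. This is automatic when $\underline\theta<1$, which is the case covered by the proof in [6]. We also allow $\underline\theta=1$, with right derivatives at $1$.

### Previous work

Bertoin [3] introduced the model. Among other results, he proved (IV) when $\log n-aj_n$ converges. Joseph [7] determined the level at which all balls become separated, which gives (I). The full classification is due to Iksanov and Mallein [6], and I know of no other proof of it.

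Both [3] and [6] start from Biggins' almost sure local limit theorem [5, Theorem 4], whose proof uses uniform convergence of martingales with a complex parameter. In [6], that theorem is first extended to directly Riemann integrable functions and used to derive a uniform almost sure central limit theorem. Exact asymptotics of conditional means and variances are then computed regime by regime, with a Taylor expansion of order $\lfloor\theta\rfloor$ in (IIA). Case (I) uses a further result on the minimum of a branching random walk.

### What is new

The contribution is a proof that uses none of these ingredients.

After scaling and averaging over the balls, both $K_n^{(j)}$ and $n-K_n^{(j)}$ become weighted sums of a *bounded* function over level $j$. For every such sum, the environment beyond level $k$ contributes only $O(r^k)$ in $L^1$, where $r<1$ (Lemma 2). Take $k\approx j^{1/7}$. The error is then smaller than every power of $j$, so it survives both the normalization by $\sqrt j$ and a union bound. The first $k$ levels are too few to matter on the scale $\sqrt j$, so they contribute only their total mass, which tends to $W$.

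This gives one transfer statement for all of (II)–(IV), Proposition 3. It needs only an upper bound on the variance. Beyond basic probability, the only results cited in the proof are the central limit theorem and Stone's local limit theorem for i.i.d. sums.

The proof also gives slightly more than [6]:

- In (IIA), the hypothesis $j_n=a^{-1}\log n+O(\sqrt{\log n})$ is weakened to $j_n\sim a^{-1}\log n$.
- For given $a$, one null set serves all $b$ and all sequences $(j_n)$.

The individual devices are classical. Conditioning on an early generation is used by Asmussen and Kaplan [1] and by Biggins [4]. Bounding martingale increments through $p$th moments follows Biggins [5], and inequality (4) below is an $L^1$ form of the von Bahr–Esseen inequality [2]. Poissonization, the use of monotonicity in $n$, and the Jensen bound for $W_1$ all appear in [3] and [6].

## 2. One inequality for the environment

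In Sections 2–4, fix a real number $s$, with $s>\underline\theta$ or $s=1$, such that
$$\mu:=-\lambda'(s)<\infty\qquad\text{and}\qquad s\mu+\lambda(s)>0. \tag{2}$$
Write $w(u)=P(u)^se^{-\lambda(s)|u|}$, $W_j=\sum_{|u|=j}w(u)$ and $W=W(s)$.

Let $(S_m)$ be a random walk with $S_0=0$ whose step law is defined by the case $m=1$ of
$$\mathbf E\,g(S_m)=\mathbf E\sum_{|u|=m}w(u)\,g(V(u)),\qquad g\ge0\text{ Borel}. \tag{3}$$
By induction, (3) holds for all $m$. This is the usual many-to-one formula. The steps are nonnegative and nonlattice, with mean $\mu$ and variance $\lambda''(s)$.

**Lemma 2.** *There are $C<\infty$ and $r\in(0,1)$ such that, for all $0\le k\le j$ and all Borel $g:\mathbb R\to[0,1]$,*
$$\mathbf E\,\Big|\sum_{|u|=j}w(u)\,g(V(u))-\sum_{|v|=k}w(v)\,g_{j-k}(V(v))\Big|\le Cr^k,$$
*where $g_m(x)=\mathbf E\,g(x+S_m)$. Moreover, $W>0$ a.s.*

*Proof.* Let $1<p\le2$. For countably many independent variables $\xi_v\ge0$ with $\sum_v\mathbf E\xi_v<\infty$, we have
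$$\mathbf E\Big|\sum_v(\xi_v-\mathbf E\xi_v)\Big|\le3T,\qquad T:=\Big(\sum_v\mathbf E\xi_v^p\Big)^{1/p}. \tag{4}$$
To see this, assume $0<T<\infty$ and split each variable at $T$. The sum of the $\xi_v\mathbf 1_{\{\xi_v\le T\}}$ has variance at most $T^{2-p}T^p=T^2$. The sum of the $\xi_v\mathbf 1_{\{\xi_v>T\}}$ has mean at most $T^{1-p}T^p=T$. After centring, they contribute at most $T$ and $2T$.

Now choose $p$ so close to $1$ that
$$r:=e^{\lambda(ps)/p-\lambda(s)}<1\qquad\text{and}\qquad\mathbf EW_1^p<\infty .$$
The first is possible because $\lambda(ps)-p\lambda(s)$ vanishes at $p=1$ and, by (2), has negative right derivative there. The second is possible because Jensen's inequality gives $\big(\sum_{|u|=1}P(u)^s\big)^p\le\sum_{|u|=1}P(u)^{1+p(s-1)}$.

For $0\le i\le j$, put $M_i=\sum_{|v|=i}w(v)g_{j-i}(V(v))$. We must bound $\mathbf E|M_j-M_k|$. For $i<j$, write $M_{i+1}=\sum_{|v|=i}\xi_v$, where $\xi_v$ collects the terms from the children of $v$. Given the weights up to level $i$, the $\xi_v$ are independent, with means $w(v)g_{j-i}(V(v))$. Since $0\le g\le1$, their $p$th moments are at most $w(v)^p\,\mathbf EW_1^p$. Applying (4) conditionally and then Jensen's inequality gives
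$$\mathbf E|M_{i+1}-M_i|\le3\|W_1\|_p\Big(\mathbf E\sum_{|v|=i}w(v)^p\Big)^{1/p}=3\|W_1\|_p\,r^i .$$
Summing over $k\le i<j$ proves the inequality.

Taking $g=1$ shows that $W_j\to W$ in $L^1$. Hence $\mathbf EW=1$ and $q:=\mathbf P(W=0)<1$. By Fatou's lemma, $W\ge\sum_{|v|=1}w(v)W^{v}$, where the subtree limits $W^v$ are independent copies of $W$, independent of level $1$. Thus $q\le\mathbf Eq^Z$, where $Z$ is the number of boxes of level $1$. Since $Z\ge1$ and $\mathbf P(Z\ge2)>0$, this forces $q=0$. ∎

## 3. From boxes to the random walk

Let $(N_t)$ be a unit-rate Poisson process, independent of the environment and the balls. Let $\psi:\{0,1,2,\dots\}\to[0,\infty)$ be monotone, and suppose that
$$f(x):=\mathbf E\,\psi(N_x)\le x^s\quad\text{and}\quad\operatorname{Var}\psi(N_x)\le x^s\qquad\text{for all }x>0. \tag{5}$$
Define
$$X_n^{(j)}=\sum_{|u|=j}\psi(B_n(u)),\qquad A(t,j)=t^se^{\lambda(s)j},$$
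$$h(y)=e^{-sy}f(e^y),\qquad H_m(x)=\mathbf E\,h(x-S_m).$$
Then $X_n^{(j)}$ is monotone in $n$, and $h$ is continuous with values in $[0,1]$.

**Proposition 3.** *Let $\log n\sim aj_n$, where $a>0$ and $sa+\lambda(s)>0$. Suppose that, for some $\beta\in\{0,\frac12\}$ and $c\ge0$,*
$$\sup_{m\ge1,\ x\in\mathbb R}m^\beta H_m(x)<\infty\qquad\text{and}\qquad m_n^\beta H_{m_n}(x_n)\to c \tag{6}$$
*for all integers $m_n=j_n+o(\sqrt{j_n})$ and reals $x_n=\log n+o(\sqrt{j_n})$. Then*
$$j_n^\beta\,\frac{X_n^{(j_n)}}{A(n,j_n)}\to cW\qquad\text{a.s.}$$
*The exceptional null set depends only on $s$ and $\psi$.*

*Proof.* **Step 1: an almost sure event.** Let $k=k(j)=\lfloor j^{1/7}\rfloor$, and put
$$Y(t,j)=\sum_{|v|=k}w(v)\,H_{j-k}(\log t-V(v)),\qquad\Delta(t,j)=\bigg|\frac{X^{(j)}_{N_t}}{A(t,j)}-Y(t,j)\bigg| .$$
Given the environment, the counts $B_{N_t}(u)$, $|u|=j$, are independent Poisson variables with means $tP(u)$. Also $(tP(u))^s=A(t,j)w(u)$. So by (5), the variable $X^{(j)}_{N_t}/A(t,j)$ has conditional variance at most $W_j/A(t,j)$, and its conditional mean is
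$$\sum_{|u|=j}w(u)\,h(\log t-V(u)).$$
The Cauchy–Schwarz inequality and Lemma 2, with $g(y)=h(\log t-y)$, give
$$\mathbf E\,\Delta(t,j)\le A(t,j)^{-1/2}+Cr^{k}.$$

Let $G_j$ be the set of points $t=e^{i/j}$, $i=1,\dots,j^3$, for which $A(t,j)\ge j^{12}$. Then
$$\mathbf E\sum_{j\ge1}\sum_{t\in G_j}j\,\Delta(t,j)\le\sum_{j\ge1}j^4\big(j^{-6}+Cr^{k(j)}\big)<\infty .$$
Next, put $R_m=\sum_{|v|=m}w(v)\mathbf 1_{\{V(v)>m^3\}}$. By (3) and Markov's inequality, $\mathbf ER_m=\mathbf P(S_m>m^3)\le\mu/m^2$, which is summable. Finally, let $\tau_n$ be the $n$th jump time of $N$. These two bounds and the strong law of large numbers show that, almost surely,
$$\sum_{t\in G_j}j\,\Delta(t,j)\to0,\qquad R_m\to0,\qquad W_m\to W<\infty,\qquad\tau_n\sim n. \tag{7}$$

**Step 2: a deterministic argument on this event.** Fix an outcome satisfying (7), and write $j=j_n$ and $k=k(j_n)$. Let $t_n^-\le\tau_n<t_n^+$ be consecutive points of $\{e^{i/j}:i\in\mathbb Z\}$, and let $(t_n)$ be either of these two sequences. Then $t_n\sim n$, so
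$$j\log t_n\sim aj^2\qquad\text{and}\qquad\log A(t_n,j)\sim(sa+\lambda(s))j.$$
Hence $t_n\in G_j$ for large $n$, and $j^\beta\Delta(t_n,j)\to0$.

Since $k^3=o(\sqrt j)$, hypothesis (6) shows that $j^\beta H_{j-k}(\log t_n-y)$ tends to $c$ uniformly in $y\in[0,k^3]$. It is also bounded uniformly in $n$ and $y$. Splitting the sum $Y$ according to whether $V(v)\le k^3$, we obtain
$$\big|j^\beta Y(t_n,j)-cW_k\big|\le o(1)\,W_k+O(1)\,R_k\to0 .$$
As $A(t_n,j)\sim A(n,j)$, it follows that $j^\beta X^{(j)}_{N_{t_n}}/A(n,j)\to cW$ for both choices of $(t_n)$. Since $N_{t_n^-}\le n\le N_{t_n^+}$, monotonicity finishes the proof. ∎

## 4. The random walk

Assume now that $\sigma^2:=\lambda''(s)<\infty$. Stone's local limit theorem [8] states that, for sums $S_m$ of i.i.d. nonlattice variables with mean $\mu$ and variance $\sigma^2\in(0,\infty)$, and for each $\delta>0$,
$$\sup_{x\in\mathbb R}\Big|\sqrt m\;\mathbf P(x\le S_m<x+\delta)-\frac\delta\sigma\,\varphi\Big(\frac{x-\mu m}{\sigma\sqrt m}\Big)\Big|\to0 . \tag{8}$$

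**Lemma 4.** *Suppose that $j_n\to\infty$ and $(\log n-\mu j_n)/(\sigma\sqrt{j_n})\to z\in[-\infty,\infty)$.*

*(a) If $h(-\infty)$ exists and $h(+\infty)=0$, then (6) holds with $\beta=0$ and $c=h(-\infty)\,\Phi(-z)$.*

*(b) If $z$ is finite and $h(y)=O(e^{-\varepsilon|y|})$ for some $\varepsilon>0$, then (6) holds with $\beta=\frac12$ and $c=\sigma^{-1}\varphi(z)\int_{\mathbb R}h$.*

*Proof.* For sequences as in (6), we have $(x_n-\mu m_n)/(\sigma\sqrt{m_n})\to z$.

(a) By the central limit theorem, $\mathbf P(x_n-S_{m_n}\le y)\to\Phi(-z)$ for every fixed $y$. So the law of $x_n-S_{m_n}$ sends mass $\Phi(-z)$ to $-\infty$ and the rest to $+\infty$. Since $0\le h\le1$, (6) follows.

(b) Write $\sqrt m\,H_m(x)=\int h\,d\nu_{m,x}$, where $\nu_{m,x}=\sqrt m\,\mathbf P(x-S_m\in\cdot\,)$. By (8), the masses $\nu_{m,x}((i,i+1])$ are bounded uniformly in $m$, $x$ and $i$. Hence the integrals are uniformly bounded, and the region $|y|>L$ contributes $O(e^{-\varepsilon L})$ to them, uniformly in $m$ and $x$. Also by (8), on $[-L,L]$ the measures $\nu_{m_n,x_n}$ converge weakly to $\sigma^{-1}\varphi(z)\,dy$. As $h$ is continuous, it remains to let $n\to\infty$ and then $L\to\infty$. ∎

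## 5. Proof of Theorem 1

We use two choices of $\psi$.

- If $\psi(i)=\min(i,1)$, then $X_n^{(j)}=K_n^{(j)}$ and $f(x)=1-e^{-x}$. The mean and variance of $\psi(N_x)$ are at most $\min(1,x)$. So (5) holds for $0\le s\le1$.
- If $\psi(i)=\max(i-1,0)$, then $X_n^{(j)}=n-K_n^{(j)}$ and $f(x)=x-1+e^{-x}$. The mean and variance of $\psi(N_x)$ are at most $x$, because $\psi(i)\le i$ and $\psi$ is $1$-Lipschitz. They are also at most $x^2$, because $\psi(i)\le\psi(i)^2\le i(i-1)$. So (5) holds for $1\le s\le2$.

**Case (I).** Take the second $\psi$, and fix $a'\in(a,a_\star)$. For $t=e^{a'j}$,
$$\mathbf EX^{(j)}_{N_t}\le\mathbf E\sum_{|u|=j}(tP(u))^{s_\star}=e^{-s_\star(a_\star-a')j}.$$
This is summable in $j$, so almost surely these integer-valued variables vanish for all large $j$. Almost surely, $n\le N_{\exp(a'j_n)}$ for large $n$. By monotonicity, $n-K_n^{(j_n)}=0$ eventually.

**Cases (II)–(IV).** Take $s=2$ in (IIA) and $s=\theta$ otherwise. In (IIA) we have $a<\mu$, so the limit in Lemma 4 is $z=-\infty$. In the other cases $a=\mu$, and by (1) that limit is $z=b\sqrt a/\sigma$, as in the theorem.

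We check that $sa+\lambda(s)>0$. Since $a\le\mu$ and $s>0$, this also gives (2).

In (III) and (IV) the inequality is clear, because $s\le1$ and so $\lambda(s)\ge0$. In (II) we have $1<s\le2$. Moreover $s<\theta^*$, since otherwise $a\le-\lambda'(s)\le-\lambda'(\theta^*)=a_\star$. If $s=2$, it follows that $a_\star=-\lambda(2)/2$, and the inequality is just $a>a_\star$. If $s<2$, then $sa+\lambda(s)=\lambda(s)-s\lambda'(s)$. This function of $s$ is strictly decreasing on $(1,\infty)$ and vanishes at $\theta^*$, so it is positive at our $s$.

Lemma 4 now gives (6) with the following values.

| Case | $X$ | $s$ | Behaviour of $h$ | $\beta$ | $c$ |
|---|---|---|---|---|---|
| IIA | $n-K$ | $2$ | $h(-\infty)=\frac12,\ h(+\infty)=0$ | $0$ | $\frac12$ |
| IIB | $n-K$ | $2$ | $h(-\infty)=\frac12,\ h(+\infty)=0$ | $0$ | $\frac12\Phi(-z)$ |
| IIC | $n-K$ | $\theta\in(1,2)$ | $h(y)\le\min(e^{(1-\theta)y},e^{(2-\theta)y})$ | $\frac12$ | $\sigma^{-1}\varphi(z)\int h$ |
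| III | $K$ | $1$ | $h(-\infty)=1,\ h(+\infty)=0$ | $0$ | $\Phi(-z)$ |
| IV | $K$ | $\theta\in(0,1)$ | $h(y)\le\min(e^{-\theta y},e^{(1-\theta)y})$ | $\frac12$ | $\sigma^{-1}\varphi(z)\int h$ |

Integrating by parts, twice in (IIC) and once in (IV), we find
$$\int_{\mathbb R}h=\int_0^\infty x^{-\theta-1}f(x)\,dx=\begin{cases}\dfrac{\Gamma(2-\theta)}{\theta(\theta-1)}&\text{in (IIC)},\\[2ex]\dfrac{\Gamma(1-\theta)}{\theta}&\text{in (IV)}.\end{cases}$$
In every row $c>0$, and $W(s)>0$ a.s. by Lemma 2. Proposition 3 therefore gives
$$X_n^{(j_n)}\sim c\,W(s)\,n^se^{\lambda(s)j_n}j_n^{-\beta}\qquad\text{a.s.}$$
These are the five remaining assertions. ∎

## 6. The two companion theorems

The other two theorems of [6] follow by changing $\psi$. In both, let $a=-\lambda'(s)$, assume (1), and put $z=b\sqrt{a/\lambda''(s)}$.

**Boxes with at least $\ell$ balls.** Let $s=\ell$ be a positive integer in $(\underline\theta,\theta^*)$, and take $\psi(i)=\mathbf 1_{\{i\ge\ell\}}$. Then $\operatorname{Var}\psi(N_x)\le f(x)\le x^\ell/\ell!$, with $h(-\infty)=1/\ell!$ and $h(+\infty)=0$. By Proposition 3 and Lemma 4(a), the number of such boxes at level $j_n$ is almost surely asymptotic to
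$$\frac{\Phi(-z)}{\ell!}\,W(\ell)\,n^\ell e^{\lambda(\ell)j_n}.$$
This is [6, Theorem 2.4], with a correction when $\ell\ge2$. The arXiv version has an extra factor $e^{-(\ell-1)(\log n-aj_n)}$. That factor comes from extracting $e^{y}$ instead of $e^{\ell y}$ in the proof of Lemma 4.3 there, and it does not affect Theorem 1.

**Empty boxes.** Let $\underline\theta<s<0$ with $\lambda(s)-s\lambda'(s)>0$. Take $\psi(i)=\kappa\mathbf 1_{\{i=0\}}$, where $\kappa\in(0,1]$ is so small that $\kappa e^{-x}\le x^s$ for all $x>0$. Then (5) holds, and $h(y)=\kappa\exp(-sy-e^y)$ has integral $\kappa\Gamma(-s)$. By Proposition 3 and Lemma 4(b), the number of empty boxes at level $j_n$ is almost surely asymptotic to
$$\Gamma(-s)\,\frac{e^{-z^2/2}}{\sqrt{2\pi\lambda''(s)}}\,W(s)\,\frac{n^se^{\lambda(s)j_n}}{\sqrt{j_n}}.$$
This is [6, Theorem 2.5].
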